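\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MGLbar}{\overline{\mathrm{MGL}}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\HF}{\mathrm{H}\mathbb{F}_p}
\newcommand{\Comod}{\mathbf{Comod}^{\mathrm{ev}}}
\newcommand{\harm}{\mathrm{harm}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
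\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator*{\colim}{colim}

\title[A short proof that the special fiber is algebraic]{A short proof that the special fiber of the motivic deformation is algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gheorghe, Wang and Xu showed that the harmonic modules over the $\mathbb{C}$-motivic cofiber of $\tau$ with bounded $\MGL$-homology form the bounded derived category of even $p$-completed $\BP_*\BP$-comodules. We give a short proof. The cofiber of the unit of $\MGL$ is built from the spheres $S^{2w,w}$, and this forces every module whose homotopy groups are bounded above in Chow--Novikov degree to be $\MGL$-complete. The theorem then follows from the homotopy groups of $\MGL$ by Brown representability and Lurie's recognition criterion for derived categories.

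As applications, we recover the unbounded form of the theorem and the isomorphism between the motivic Adams spectral sequence of the cofiber of $\tau$ and the algebraic Novikov spectral sequence.
\end{abstract}

\maketitle

\section{Introduction}

After completion at a prime $p$, the motivic sphere spectrum over $\mathbb{C}$ acquires an element $\tau$ of bidegree $(0,-1)$. Inverting $\tau$ leads back to classical stable homotopy theory \cite{DI}. Gheorghe, Wang and Xu \cite{GWX} discovered that killing $\tau$ leads instead to pure algebra, and their theorem underlies the computation of the stable stems up to dimension 90 \cite{IWX}. The purpose of this paper is to give a short proof of that theorem.

\subsection{Main results}

Fix a prime $p$. Let $S$ be the motivic sphere spectrum over $\mathbb{C}$, and let $\Sh$ be its nilpotent completion at the mod $p$ motivic Eilenberg--Mac Lane spectrum $\HF$. We prove the following three statements, which are Theorem~1.1, Corollary~1.2 and Theorem~1.3 of \cite{GWX}.

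\begin{thm}\label{thm:main}
The stable $\infty$-category of harmonic $\Sh/\tau$-modules whose $\MGL$-homology lies in a bounded range of Chow--Novikov degrees is equivalent, compatibly with $t$-structures, to the bounded derived category $\cD^b(\Comod_{\BP_*\BP})$ of even $p$-completed $\BP_*\BP$-comodules.
\end{thm}

\begin{cor}\label{cor:stable}
The stable $\infty$-category of all cellular $\Sh/\tau$-modules is equivalent to Hovey's stable category of even $p$-completed $\BP_*\BP$-comodules.
\end{cor}

\begin{thm}\label{thm:ss}
From the $E_2$-page on, the motivic Adams spectral sequence of $\Sh/\tau$ is isomorphic to the regraded algebraic Novikov spectral sequence. The group
$$\Ext^{s,2w}_{\BP_*\BP/I}(\F_p,I^{a-s}/I^{a-s+1}),\qquad I=(p,v_1,v_2,\dots),$$
corresponds to the Adams $E_2$-term in filtration $a$, stem $2w-s$ and weight $w$.
\end{thm}

\subsection{The stable $\infty$-category of modules over $\Sh/\tau$}

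By Gheorghe \cite{Ghe}, the cofiber $\one=\Sh/\tau$ is an $E_\infty$-algebra. Let $\cC$ be the $\infty$-category of cellular $\one$-modules, with tensor product $\otimes=\wedge_{\one}$. Write $X(w)=\Sigma^{2w,w}X$. The objects $\one(w)$, $w\in\Z$, are compact generators of $\cC$. We collect homotopy groups by their Chow--Novikov degree $n$, and put
$$\pi_nX=\bigoplus_{w}\pi_{2w+n,w}X,\qquad E=\MGL\wedge\one,\qquad H_nX=\pi_n(E\otimes X)=\pi_n(\MGL\wedge X).$$
These are graded groups, with the $w$th summand in internal degree $2w$. Each $H_nX$ is an even comodule over the Hopf algebroid
$$(A,\Gamma)=(\MU_*\otimes\Z_p,\ \MU_*\MU\otimes\Z_p);$$
see Lemma~\ref{lem:coeff}.

\begin{defn}[\cite{GWX}]
An object $X\in\cC$ is \emph{harmonic} if the map of motivic spectra
$$X\longrightarrow X^\wedge_{\MGL}=\Tot(\MGL^{\wedge\bullet+1}\wedge X)$$
is an isomorphism on $\pi_{*,*}$.
\end{defn}

Let $\cC^b_\harm\subset\cC^+_\harm$ be the full subcategories of harmonic objects with $H_nX=0$ for $|n|\gg0$ and for $n\gg0$, respectively. The precise form of the main theorem is as follows. It includes a statement about $\cC^+_\harm$ at no extra cost.

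\begin{thm}\leavevmode\label{thm:precise}
\begin{enumerate}
\item The conditions ``$H_nX=0$ for $n<0$'' and ``$H_nX=0$ for $n>0$'' define a $t$-structure on each of the stable $\infty$-categories $\cC^b_\harm$ and $\cC^+_\harm$.
\item The functor $H_0$ is an equivalence from their common heart to $\Comod_\Gamma$.
\item This functor extends to $t$-exact equivalences of stable $\infty$-categories
$$\cC^b_\harm\simeq\cD^b(\Comod_\Gamma),\qquad \cC^+_\harm\simeq\cD^+(\Comod_\Gamma).$$
\end{enumerate}
\end{thm}

The functor $\BP_*\otimes_{\MU_*}-$ is an equivalence $\Comod_\Gamma\simeq\Comod_{\BP_*\BP}$ \cite[Proposition~1.2.3]{Mor}. Thus Theorem~\ref{thm:precise} contains Theorem~\ref{thm:main}.

\subsection{The method, and earlier proofs}

The proof rests on Proposition~\ref{prop:key}, which says that
$$\cC^+_\harm=\{X\in\cC:\ \pi_nX=0\text{ for }n\gg0\}.$$
The reason is that each step up the $\MGL$-Adams tower lowers the top Chow--Novikov degree of the homotopy groups by one. So completeness is a matter of boundedness, and the required $t$-structure is the restriction of one that exists for formal reasons. What is left is to realize the cofree injective comodules, and Brown representability does that.

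The original proof \cite{GWX} first establishes an algebraic model for $E$-modules. It then constructs an Adams--Novikov spectral sequence from absolute injectives and identifies its abutment. Finally it realizes comodules by means of the completeness of the sphere, Landweber's filtration theorem and a lemma on filtered colimits of harmonic objects. We need none of these steps. We keep two things from \cite{GWX}: the use of cofree injectives, and the final appeal to Lurie's criterion.

Versions of Corollary~\ref{cor:stable} were also proved by Krause \cite{Kra} and by Pstr\k{a}gowski \cite{Pst}; see also \cite{GIKR}. Pstr\k{a}gowski describes cellular motivic spectra as sheaves on a site and deduces from this that they carry a $t$-structure controlled by $\MGL$-homology.

The closest earlier argument is that of Bachmann, Kong, Wang and Xu \cite{BKWX}, who work over any field and also treat non-cellular objects. The $t$-structure used below is the cellular form of their Chow $t$-structure. To control its truncations, they approximate it by a sequence of auxiliary $t$-structures built from Morel's homotopy $t$-structure, and they invoke the comparison of $\MGL$-completion with $\eta$-completion. They then apply the Barr--Beck--Lurie theorem and spectral Morita theory, and identify the resulting comonad. Here Proposition~\ref{prop:key} replaces the first stage, and Lemma~\ref{lem:inj} and Proposition~\ref{prop:heart} replace the second.

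The individual techniques are not new. The proof of Proposition~\ref{prop:key} is the standard proof of faithfully flat descent for truncated objects; see \cite[Section~1.3]{BS} and \cite[Section~4]{AS} for such flatness conditions on ring spectra. Lifting injectives by Brown representability goes back to Brown and Comenetz, and lifts of injectives are studied systematically in \cite{PP}. Our contribution is the observation that these two devices suffice. For Theorem~\ref{thm:ss} we follow the strategy of \cite{GWX}, with shorter verifications. We do not discuss the monoidal refinement that \cite{GWX} records in a remark.

\subsection{Organization}

Part~1 concerns the equivalence of categories. Section~\ref{sec:lurie} recalls two general results on $t$-structures. Sections~\ref{sec:harm} and~\ref{sec:model} contain the proof of Theorem~\ref{thm:precise}, followed by that of Corollary~\ref{cor:stable}. They use two known facts about $\MGL$, which we derive in Section~\ref{sec:input} from sources independent of \cite{GWX}. Part~2 proves Theorem~\ref{thm:ss}.

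\subsection{Conventions and notation}

We index $t$-structures homologically, so $\cD^+$ consists of the complexes with $H_n=0$ for $n\gg0$. Modules and comodules over graded rings are graded and even, and $M(w)$ is $M$ shifted up by $2w$ in internal degree. Brackets $[X,Y]$ denote homotopy classes of maps in the category at hand.

\part{Equivalence of stable $\infty$-categories}

\section{Two results of Lurie on $t$-structures}\label{sec:lurie}

\begin{prop}\label{prop:generated}
Let $\cC$ be a presentable stable $\infty$-category with a set $\mathcal G$ of compact generators. Let $\cC_{\geq0}$ be the closure of $\mathcal G$ under colimits and extensions. Let $\cC_{\leq0}$ consist of the objects $X$ with $[\Sigma^iP,X]=0$ for all $P\in\mathcal G$ and $i>0$. Then $(\cC_{\geq0},\cC_{\leq0})$ is a right complete $t$-structure.
\end{prop}

\begin{proof}
It is a $t$-structure by \cite[Proposition~1.4.4.11]{HA}. Since $\cC_{\leq0}$ is closed under sums and $\bigcap_n\cC_{\leq n}=0$, it is right complete by the dual of \cite[Proposition~1.2.1.19]{HA}.
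\end{proof}

The second result is the dual of \cite[Proposition~1.3.3.7]{HA}.

\begin{thm}\label{thm:lurie}
Let $\cC$ be a stable $\infty$-category with a right complete $t$-structure whose heart $\cH$ has enough injectives. The inclusion of $\cH$ extends, essentially uniquely, to a $t$-exact functor $\cD^+(\cH)\to\cC$. Suppose that $[\Sigma^{-i}X,Y]=0$ whenever $i>0$, $X,Y\in\cH$ and $Y$ is injective. Then this functor is fully faithful, with essential image $\bigcup_n\cC_{\leq n}$.
\end{thm}

\section{A $t$-structure on harmonic $\Sh/\tau$-modules}\label{sec:harm}

From now on $\cC$ is again the category of cellular $\one$-modules. We give it the $t$-structure of Proposition~\ref{prop:generated} for the generators $\one(w)$, and write $\cH$ for the heart. By definition,
$$\cC_{\leq n}=\{X\in\cC:\ \pi_iX=0\text{ for }i>n\}.$$
In this section we describe this $t$-structure in terms of $\MGL$-homology.

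\subsection{Two facts about $\MGL$}

The following lemmas are the only motivic input to Theorem~\ref{thm:precise}. Their proofs are postponed to Section~\ref{sec:input}.

\begin{lemma}\label{lem:cells}
The cofiber $\MGLbar$ of the unit $S\to\MGL$ is a filtered colimit of spectra, each of which is built from spheres $S^{2w,w}$ by finitely many extensions.
\end{lemma}

\begin{lemma}\label{lem:coeff}
We have $\pi_nE=0$ for $n\neq0$. The $E$-module $E\otimes E$ is a sum of modules $E(w)$, and the Hopf algebroid $(\pi_0E,H_0E)$ is $(A,\Gamma)$.
\end{lemma}

Since $\Gamma$ is flat over $A$, each $H_nX$ is a $\Gamma$-comodule in the usual way. If $M$ is an $E$-module in $\cC$, the action of $E$ gives an $A$-linear map $H_nM\to\pi_nM$. Its adjoint is an isomorphism of comodules
\begin{equation}\label{eq:cofree}
H_nM\xrightarrow{\ \cong\ }\Gamma\otimes_A\pi_nM,
\end{equation}
because both sides are homology theories on $E$-modules and the map is an isomorphism for $M=E(w)$.

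\subsection{Harmonic modules}

\begin{lemma}\label{lem:flat}
The functors $\MGLbar\wedge-$ and $\MGL\wedge-$ preserve $\cC_{\leq n}$.
\end{lemma}

\begin{proof}
Consider the cellular motivic spectra $F$ such that $F\wedge-$ preserves $\cC_{\leq n}$. This class contains the spheres $S^{2w,w}$, and it is closed under extensions and filtered colimits. By Lemma~\ref{lem:cells} it contains $\MGLbar$. It then contains $\MGL$, which is an extension of $\MGLbar$ by $S$.
\end{proof}

\begin{prop}\label{prop:key}
An object $X\in\cC$ lies in $\cC_{\leq n}$ if and only if it is harmonic and $H_iX=0$ for $i>n$.
\end{prop}

\begin{proof}
Let $X\in\cC_{\leq n}$. Then $H_iX=0$ for $i>n$ by Lemma~\ref{lem:flat}. The fiber of $X\to X^\wedge_\MGL$ is the limit of the Adams tower
$$X_s=(\Sigma^{-1}\MGLbar)^{\wedge s}\wedge X;$$
see \cite[Proposition~2.14]{MNN}. Lemma~\ref{lem:flat} gives $X_s\in\cC_{\leq n-s}$. In each bidegree the tower of groups $\pi_{*,*}X_s$ is therefore eventually zero. By the Milnor sequence the limit has no homotopy, so $X$ is harmonic.

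Conversely, suppose that $\MGL\wedge X\in\cC_{\leq n}$. By Lemma~\ref{lem:flat}, every term of $\MGL^{\wedge\bullet+1}\wedge X$ lies in $\cC_{\leq n}$. A limit of $n$-truncated spectra is $n$-truncated, so $\pi_iX^\wedge_\MGL=0$ for $i>n$. If $X$ is harmonic, it follows that $X\in\cC_{\leq n}$.
\end{proof}

In particular,
\begin{equation}\label{eq:conservative}
\text{if $X\in\cC_{\leq n}$ for some $n$ and $H_*X=0$, then $X=0$,}
\end{equation}
since such an $X$ is harmonic and hence lies in $\cC_{\leq m}$ for every $m$.

\subsection{The $t$-structure}

\begin{prop}\label{prop:connective}
An object $X\in\cC$ lies in $\cC_{\geq n}$ if and only if $H_iX=0$ for $i<n$.
\end{prop}

\begin{proof}
We may take $n=0$. The condition on homology holds for the generators $\one(w)$ by Lemma~\ref{lem:coeff}, and it is preserved by colimits and extensions. So it holds on $\cC_{\geq0}$.

Conversely, suppose that it holds for $X$, and let $Y=\tau_{\leq-1}X$. For $i\geq0$ we have $H_iY=0$ by Lemma~\ref{lem:flat}. For $i<0$ the outer terms of the exact sequence
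$$H_iX\longrightarrow H_iY\longrightarrow H_{i-1}(\tau_{\geq0}X)$$
vanish. Hence $Y=0$ by \eqref{eq:conservative}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}(1)]
Propositions~\ref{prop:key} and~\ref{prop:connective} show that
\begin{equation}\label{eq:bounded}
\cC^+_\harm=\bigcup_n\cC_{\leq n},\qquad \cC^b_\harm=\bigcup_n\,(\cC_{\geq-n}\cap\cC_{\leq n}).
\end{equation}
The $t$-structure of $\cC$ restricts to both of these stable subcategories, with heart $\cH$. The same two propositions identify its two halves with the stated conditions on homology.
\end{proof}

\section{The comparison with comodules}\label{sec:model}

We now realize the cofree injective comodules, identify the heart, and apply Theorem~\ref{thm:lurie}.

\subsection{Injective objects}

The functor $\Gamma\otimes_A-$ is right adjoint to the exact forgetful functor from comodules to modules. So $\Gamma\otimes_AN$ is an injective comodule whenever $N$ is an injective $A$-module. Every comodule $M$ embeds in one of this form: take the adjoint of an embedding of $A$-modules $M\to N$.

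\begin{lemma}\label{lem:inj}
For each injective $A$-module $N$ there is an object $E_N\in\cH$ with $H_0E_N\cong\Gamma\otimes_AN$ such that, for every $X\in\cC$, the map
$$H_0\colon[X,E_N]\longrightarrow\Hom_\Gamma(H_0X,H_0E_N)$$
is bijective.
\end{lemma}

\begin{proof}
The category of $E$-modules in $\cC$ is compactly generated. On it, the functor $M\mapsto\Hom_A(\pi_0M,N)$ is cohomological and takes sums to products. By Brown representability \cite[Theorem~3.1]{Nee}, it is represented by an $E$-module $E_N$.

Taking $M=\Sigma^iE(w)$, we see that $\pi_iE_N=0$ for $i\neq0$ and that the universal map $\pi_0E_N\to N$ is an isomorphism. In particular $E_N\in\cC_{\leq0}$. By \eqref{eq:cofree}, the homology of $E_N$ is $\Gamma\otimes_AN$, concentrated in degree $0$. So $E_N\in\cH$ by Proposition~\ref{prop:connective}. Finally,
$$[X,E_N]\cong[E\otimes X,E_N]_E\cong\Hom_A(H_0X,N)\cong\Hom_\Gamma(H_0X,\Gamma\otimes_AN).$$
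The first two bijections send $f$ to the composite of $H_0f$ with the action map $H_0E_N\to\pi_0E_N$. By the definition of \eqref{eq:cofree}, the third sends this composite to $H_0f$.
\end{proof}

\subsection{The equivalence on the heart}

The next proposition is Theorem~\ref{thm:precise}(2).

\begin{prop}\label{prop:heart}
The functor $H_0\colon\cH\to\Comod_\Gamma$ is an equivalence.
\end{prop}

\begin{proof}
Short exact sequences in $\cH$ are cofiber sequences, and objects of $\cH$ have homology only in degree $0$. Thus $H_0$ is exact. By \eqref{eq:conservative} it kills no nonzero object, so it reflects monomorphisms.

Let $Y\in\cH$. By Lemma~\ref{lem:inj}, an embedding $H_0Y\to\Gamma\otimes_AN$ is induced by a map $Y\to E_N$, which must be a monomorphism. Doing the same for its cokernel gives an exact sequence
$$0\longrightarrow Y\longrightarrow E_N\longrightarrow E_{N'}.$$
For $X\in\cH$, the functors $[X,-]$ and $\Hom_\Gamma(H_0X,H_0-)$ on $\cH$ are left exact. The natural map between them is bijective on $E_N$ and $E_{N'}$, and hence on $Y$. So $H_0$ is fully faithful.

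Any comodule is the kernel of a map $\Gamma\otimes_AN\to\Gamma\otimes_AN'$ with $N$ and $N'$ injective. This map is induced by a map $E_N\to E_{N'}$, whose kernel in $\cH$ realizes the given comodule.
\end{proof}

\subsection{The equivalence of categories}

\begin{proof}[Proof of Theorem~\ref{thm:precise}(3)]
By Proposition~\ref{prop:heart}, the heart has enough injectives, and each injective is a retract of some $E_N$. For $X\in\cH$ and $i>0$, Lemma~\ref{lem:inj} gives
$$[\Sigma^{-i}X,E_N]\cong\Hom_\Gamma(H_iX,H_0E_N)=0.$$
Theorem~\ref{thm:lurie} and \eqref{eq:bounded} now provide a $t$-exact equivalence
$$G\colon\cD^+(\Comod_\Gamma)\longrightarrow\cC^+_\harm$$
that is inverse to $H_0$ on the heart. It restricts to an equivalence between the bounded objects on the two sides, and those on the right form $\cC^b_\harm$ by \eqref{eq:bounded}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. By the uniqueness in Theorem~\ref{thm:lurie}, the functor $G$ commutes with the twists $(w)$.

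So far we have not needed to know that $\one$ is itself harmonic. For the remaining results we use the vanishing
\begin{equation}\label{eq:vanishing}
\pi_{s,w}(\Sh/\tau)=0\qquad\text{for }s>2w.
\end{equation}
This is part of Isaksen's computation \cite[Proposition~6.2.5]{Isa}, and it holds at every prime \cite[Sections~1.2 and~2.3]{Ghe}. It says that $\one\in\cC_{\leq0}$. Hence $\one(w)\in\cH$ and $G(A(w))\simeq\one(w)$.

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Hovey's category of even comodules is the Ind-completion of the thick subcategory of $\cD^b(\Comod_{\BP_*\BP})$ generated by the objects $\BP_*(w)$ \cite[Section~6]{Hov}. These objects correspond to the $\Gamma$-comodules $A(w)$. So $G$ identifies this thick subcategory with the thick subcategory of $\cC$ generated by the $\one(w)$. The Ind-completion of the latter is $\cC$, because the $\one(w)$ are compact generators.
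\end{proof}

\section{Proofs of Lemmas~\ref{lem:cells} and~\ref{lem:coeff}}\label{sec:input}

Both lemmas are known. Cell structures on $\MGL$ are recalled in \cite[Appendix~A]{BKWX}, and the passage to the colimit in the second proof is as in \cite[Section~7]{GWX}. We give the arguments so that this paper depends on neither.

Let $\gamma$ be the tautological bundle on $\Gr_n(\mathbb{A}^{2n})$, and put $M_n=\Sigma^{-2n,-n}\Th(\gamma)$. Then $\MGL=\colim_nM_n$, and the unit is the map from $M_0=S$. The map $M_0\to M_n$ is the inclusion of the fiber over a point $x$ of the Grassmannian.

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
Choose a flag whose open Schubert cell $U_0$ contains $x$. Adding the other cells in order of decreasing dimension gives open subschemes
$$U_0\subset U_1\subset\dots\subset U_r=\Gr_n(\mathbb{A}^{2n}),$$
where $U_0$ and each $Z_j=U_j\setminus U_{j-1}$ are affine spaces. Vector bundles on affine spaces are trivial, so $\Th(\gamma|_x)\to\Th(\gamma|_{U_0})$ is an equivalence. Let $\nu_j$ be the normal bundle of $Z_j$, of rank $c_j$. Homotopy purity \cite[Theorem~3.2.23]{MV} gives
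$$\Th(\gamma|_{U_j})/\Th(\gamma|_{U_{j-1}})\simeq\Th(\gamma|_{Z_j}\oplus\nu_j)\simeq S^{2(n+c_j),\,n+c_j}.$$
Thus $M_n/M_0$ is a finite extension of the spheres $S^{2c_j,c_j}$, and $\MGLbar=\colim_nM_n/M_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coeff}]
We use the following published computations.
\begin{enumerate}
\item[(a)] The map $S^\wedge_p\to\Sh$ is an isomorphism on $\pi_{*,*}$ \cite[Theorem~1]{HKO2}.
\item[(b)] The formal group law of $\MGL$ gives an isomorphism $\MU_*\otimes\Z_p[\tau]\cong\pi_{*,*}\MGL^\wedge_p$, with $\MU_{2i}$ in bidegree $(2i,i)$. See \cite{HKO1} for $p=2$ and \cite{Sta} for odd $p$.
\item[(c)] We have $\pi_{s,w}(\MGL/M_n)=0$ for $s-w\leq n$ \cite[Lemma~3.4 and Corollary~2.4]{Hoy}.
\item[(d)] The $\MGL$-module $\MGL\wedge\MGL$ is free on the monomials in classes $b_i$ of bidegree $(2i,i)$. These are the images of the usual classes $b_i$ under a map of Hopf algebroids $(\MU_*,\MU_*\MU)\to(\MGL_{*,*},\MGL_{*,*}\MGL)$ \cite[Section~6]{NSO}.
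\end{enumerate}
The vanishing in (c) is inherited by the $p$-completion of $\MGL/M_n$. Each $M_n$ is a finite cell spectrum, so (a) and (c) give
$$\pi_{*,*}(\MGL\wedge\Sh)=\colim_n\pi_{*,*}(M_n\wedge\Sh)\cong\colim_n\pi_{*,*}(M_n)^\wedge_p\cong\pi_{*,*}\MGL^\wedge_p.$$
By (b), multiplication by $\tau$ on this ring is injective with cokernel $A$, which lies in Chow--Novikov degree $0$. This computes $\pi_*E$. The other assertions follow from (d), since $E\otimes E=\MGL\wedge\MGL\wedge\one$ and the scalars $\Z_p$ come from $\pi_{0,0}\Sh$.
\end{proof}

\part{Equivalence of spectral sequences}

\section{The algebraic Novikov tower is an Adams tower}

Write $(B,\Theta)$ for the $p$-completed Hopf algebroid $(\BP_*,\BP_*\BP)$, and put $k=B/I=\F_p$. We regard $G$ as an equivalence $\cD^b(\Comod_\Theta)\to\cC^b_\harm$. As in \cite{GWX}, the plan is to show that $G$ carries the regraded algebraic Novikov tower to an Adams tower.

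\subsection{Adams towers}

Let $K=\HF\wedge\one$. The Hopkins--Morel equivalence \cite{Hoy} says that $\HF\simeq\MGL/(p,a_1,a_2,\dots)$, where the $a_i$ are polynomial generators of $\MU_*$. So $K$ is a cellular $E$-module with $\pi_*K=k$. By \eqref{eq:cofree} and Proposition~\ref{prop:connective}, it lies in $\cH$ and $H_0K=\Gamma\otimes_Ak$. The corresponding $\Theta$-comodule is $B\otimes_A\Gamma\otimes_Ak\cong\Theta\otimes_Bk$.

The functor $\Theta\otimes_B-$ and its left adjoint are both exact, so they remain adjoint on derived categories. This gives isomorphisms, natural in $C\in\cD^b(\Comod_\Theta)$,
\begin{equation}\label{eq:cohomology}
[G(C),\Sigma^iK(w)]\cong\Ext^i_\Theta(C,\Theta\otimes_Bk(w))\cong\Ext^i_B(C,k(w)).
\end{equation}

Call a tower $\one=X_0\leftarrow X_1\leftarrow\cdots$ in $\cC$ an \emph{Adams tower} if
\begin{enumerate}
\item[(i)] each cofiber $X_a/X_{a+1}$ is a $K$-module, and
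\item[(ii)] each map $X_{a+1}\to X_a$ induces zero on $[-,M]$ for every $K$-module $M$ in $\cC$.
\end{enumerate}
The canonical tower that defines the motivic Adams spectral sequence of $\one$ is an example. By the usual comparison theorem for resolutions, any two Adams towers give isomorphic spectral sequences from $E_2$ on, and the same filtration of $\pi_{*,*}\one$ \cite{Mil,Chr}. Since $\pi_*K$ is a field, maps of $K$-modules are the same as linear maps between their homotopy groups. It therefore suffices to check (ii) for $M=\Sigma^iK(w)$.

\subsection{The algebraic Novikov tower}

Let $\iota\colon B\to C^*$ be the cobar resolution \cite[Appendix~A1.2]{Rav}. Its terms are $C^s=\Theta\otimes_B\Omega^s$, where $\Omega^*$ is the cobar complex. It comes with a $B$-linear retraction $\epsilon\colon C^*\to B$ and a $B$-linear homotopy $h$ such that $\mathrm{id}-\iota\epsilon=dh+hd$. With the convention that $I^j=B$ for $j\leq0$, define subcomplexes $F_a\subset C^*$ for $a\geq 0$ by
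$$F_a^s=I^{a-s}C^s=\Theta\otimes_BI^{a-s}\Omega^s.$$
The second equality holds because $I$ is invariant and $\Theta$ is flat. Note that $F_0=C^*\simeq B$.

Cofree comodules are acyclic for $\Hom_\Theta(B,-)$. So applying $\Ext_\Theta(B,-)$ to the tower $F_\bullet$ gives the spectral sequence of $\Omega^*$ filtered by the subgroups $I^{a-s}\Omega^s$. This is the algebraic Novikov spectral sequence, regraded by adding the cohomological degree $s$ to the $I$-adic filtration. Its $E_2$-term is the one displayed in Theorem~\ref{thm:ss}.

We need one fact from commutative algebra. It also appears in \cite{GWX}, and we prove it in the last subsection.

\begin{lemma}\label{lem:koszul}
For $a\geq0$, the map $\Ext^*_B(I^a,k(w))\to\Ext^*_B(I^{a+1},k(w))$ is zero.
\end{lemma}

\begin{prop}\label{prop:tower}
Each $F_a$ has bounded cohomology, and $G(F_\bullet)$ is an Adams tower.
\end{prop}

\begin{proof}
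Since $d$ is $B$-linear, we have $d(F_a^s)\subset F_{a+1}^{s+1}$. Hence $F_a/F_{a+1}$ has zero differential. Its terms
$$\Theta\otimes_B(I^{a-s}\Omega^s/I^{a-s+1}\Omega^s)$$
vanish unless $0\leq s\leq a$, and each is a sum of twists of $\Theta\otimes_Bk$. Boundedness follows by induction on $a$. A sum of twists of $K$ lies in $\cH$, and $H_0$ preserves sums. So $G(F_a/F_{a+1})$ is a sum of objects $\Sigma^{-s}K(w)$, which proves (i).

Since $h$ is $B$-linear, we have $h(F_{a+1}^s)\subset F_a^{s-1}$. As a map of complexes of $B$-modules, the inclusion $F_{a+1}\to F_a$ is therefore homotopic to the composite
$$F_{a+1}\xrightarrow{\ \epsilon\ }I^{a+1}\subset I^a\xrightarrow{\ \iota\ }F_a.$$
Now (ii) follows from Lemma~\ref{lem:koszul} and \eqref{eq:cohomology}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
By \eqref{eq:vanishing} we have $G(B(w))\simeq\one(w)$. Hence
$$\Ext^{s,2w}_\Theta(B,C)\cong[\one(w),\Sigma^sG(C)]=\pi_{2w-s,w}G(C),$$
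naturally in $C$. This identifies the exact couple of $F_\bullet$ with that of the Adams tower $G(F_\bullet)$, with the stated indexing.
\end{proof}

\begin{remark}
The resulting isomorphism $\Ext^{s,2w}_\Theta(B,B)\cong\pi_{2w-s,w}(\Sh/\tau)$ of abutments preserves the filtrations. It is induced by the exact equivalence $G$, which commutes with twists, so it also preserves composition products and Toda brackets.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:koszul}}

By duality over $k$, it suffices to show that $\Tor^B_n(I^{a+1},k)\to\Tor^B_n(I^a,k)$ is zero. Let $P$ be the Koszul resolution of $k$ on the sequence $p,v_1,v_2,\dots$, so that $\Tor^B_*(I^a,k)$ is the homology of $I^aP$. The differential of $P$ raises $I$-adic filtration by one. The differential that it induces on $\bigoplus_mI^mP/I^{m+1}P$ makes this the Koszul complex on the variables of the polynomial ring $\bigoplus_mI^m/I^{m+1}$. That complex is exact in positive homological degrees.

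Let $z\in I^{a+1}P_n$ be a cycle. Then $z=dy$ for some $y\in P_{n+1}$; when $n=0$ this is because $dP_1=I$. Suppose that $y\in I^mP$ with $m<a$. Then $dy\in I^{m+2}P$, so the class of $y$ in $I^mP/I^{m+1}P$ is a cycle of positive homological degree, and hence a boundary. Subtracting a boundary from $y$, we may arrange that $y\in I^{m+1}P$. After at most $a$ such steps we have $y\in I^aP$. Thus $z$ is a boundary in $I^aP$. \qed

\end{document}
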